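# Failure of the semimartingale property for the edges of super-Brownian motion and of noisy Fisher–KPP fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the right endpoint of the support of one-dimensional super-Brownian motion is not a semimartingale on any time interval. The same is true for the Fisher–KPP equation with Wright–Fisher noise. The number of backward jumps larger than $r$, per unit time, is almost surely asymptotic to $c_*r^{-2}$, and the sum of squared increments over $n$ equal steps grows like $\log n$. The constant $c_*$ depends neither on the reaction term nor on the strength of the noise. The proof uses an approximate duality whose error is small relative to the probability being computed.

## 1. Introduction

This paper concerns the motion of the free boundary in stochastic heat equations whose noise vanishes like a square root. We find the exact frequency of the small jumps of this boundary. It follows that the position of the front, although it may look Brownian over long times, is never a semimartingale.

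The jumps have a simple informal explanation. A colony splits off at the tip of a population, runs ahead for a while and dies out. At that instant the tip falls back to the rest of the population. Diffusive scaling suggests that this happens over a distance $r$ about once in a time $r^2$. If so, all dyadic scales contribute equally to the sum of the squared jumps, and the sum diverges.

We now specify the equations. Consider
$$
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W,\qquad u\ge0, \tag{1.1}
$$
where $W$ is a space–time white noise for a filtration $(\mathcal F_t)$ with the usual conditions. The Borel functions $b,\sigma$ satisfy
$$
|b(z)|\le Kz,\qquad |\sigma(z)^2-\gamma z|\le Kz(z^\theta+z),\qquad z\ge0, \tag{1.2}
$$
for some $K,\gamma>0$ and $\theta\in(0,1]$. The *edge* and the extinction time are
$$
R_t=\sup\{x:u_t(x)>0\},\qquad \zeta=\inf\{t>0:u_t\equiv0\},
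$$
with $\sup\varnothing=-\infty$. A *front solution* is an adapted mild solution of (1.1), continuous on $(0,\infty)\times\mathbb R$, with the following properties. Its initial function is deterministic, bounded and zero on a right half-line, and for all finite $p,T\ge1$,
$$
\sup_{t\le T,\,x\in\mathbb R}\mathbb E\,u_t(x)^p<\infty,\qquad \sup_{0<t\le T}R_t<\infty\quad\text{a.s.} \tag{1.3}
$$
No uniqueness is assumed.

There are two main examples. The choice $b=0$, $\sigma(z)^2=\gamma z$ gives the density of super-Brownian motion [6, 13], for which (1.3) is classical when the initial function has compact support [5, 14]. The choice $b(z)=b_0z(1-z)$, $\sigma(z)^2=\gamma z(1-z)$ on $[0,1]$, with both extended by zero, gives the Fisher–KPP equation with Wright–Fisher noise. For its $[0,1]$-valued interface solutions, see [10, 15].

Much is known about $R$ over long times. For Wright–Fisher noise without reaction, Tribe [15] proved that the diffusively rescaled interface converges to Brownian motion. With reaction, Mueller and Sowers [10] constructed travelling waves, and Mueller, Mytnik and Quastel [8] proved the correction to their speed predicted by Brunet and Derrida [1]. Upper bounds on $R$ also enter the recent study of pushed fronts by Etheridge, Forien, Hughes and Penington [3].

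The closest results on small scales concern super-Brownian motion. Dawson, Iscoe and Perkins [2] found a one-sided modulus of continuity for its support. Perkins [11] proved that the support process is càdlàg and loses a single point at each discontinuity. At a fixed time, Mueller, Mytnik and Perkins [7] showed that the boundary of the zero set is fractal, and Hughes and Perkins [4] showed that $R_t$ is not an isolated point of this boundary. These results do not determine the sizes of the jumps of $R$. To our knowledge, it has not been known whether $R$ is a semimartingale, even for super-Brownian motion.

**Theorem 1 (Jumps of the edge).** *There is a universal constant $c_*\in(0,\infty)$, given by (2.5), such that every front solution has the following properties.*

(i) *Almost surely, $R$ is càdlàg on $(0,\zeta)$ and has no upward jumps, and for all $0<t_1<t_2<\zeta$,*
$$
\lim_{r\searrow0}\ r^2\,\#\{t\in(t_1,t_2]:R_{t-}-R_t>r\}=c_*(t_2-t_1).
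$$

(ii) *Fix $0<t_1<t_2$ and put $\tau_j=t_1+j(t_2-t_1)/n$. On the event $\{t_2<\zeta\}$,*
$$
\frac1{\log n}\sum_{j=0}^{n-1}(R_{\tau_{j+1}}-R_{\tau_j})^2\longrightarrow c_*(t_2-t_1)\qquad\text{in probability.}
$$

(iii) *Almost surely, on every interval $[t_1,t_2]\subset(0,\zeta)$ of positive length, the sum of the squared jumps of $R$ is infinite, and $R$ has finite $p$-variation exactly when $p>2$. In particular, $R$ agrees with no semimartingale on such an interval, whatever the filtration.*

Let us outline the proof. For super-Brownian motion, the joint law of the edge at two times is given by solutions of $\partial_sU=\frac12U''-\frac12U^2$ that are initially infinite on a half-line. A retreat of order $r$ during a time $h\ll r^2$ corresponds to the difference of two such solutions. We show that for $s\gg r^2$ this difference is close to the one produced by a spatial translation of order $h/r$. A translation integrates exactly over the position of the edge. Hence the conditional rate of retreats is asymptotically independent of the shape of the population.

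The use of killed Ornstein–Uhlenbeck operators to study self-similar solutions of this equation comes from [7]. The half-line profile and its explicit ground state appear in [4]. We include proofs of the facts about them that we need.

For the general equation (1.1), exponential duality is only approximate. Exponential functionals of this kind were used to bound supports in [9, 15]. Our events have probability of order $h$, and $h$ tends to zero before $r$ does, so we need errors that are proportional to the probability itself. They are obtained from the monotonicity of the dual solutions in space.

We end the introduction with a consequence in higher dimensions. The projection of a finite super-Brownian motion in $\mathbb R^d$ onto a line is a one-dimensional super-Brownian motion, with a continuous compactly supported density at positive times. By the Markov property, Theorem 1 therefore applies to the furthest extent of the support in any fixed direction. Our method does not cover $\sigma(z)=z^\alpha$ with $\alpha\ne\frac12$.

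Section 2 sets up the approximate duality. Section 3 estimates the advances and retreats of the edge, and Section 4 deduces Theorem 1. Two technical propositions are proved in Sections 5 and 6. Section 7 treats the self-similar profile.

## 2. Approximate duality

Replacing $u$ by $u/\gamma$ does not change $R$, so we take $\gamma=1$. We fix $0<t_1<t_2$, $L\ge1$ and $q\in(1,2]$, and put $\mathcal I=[t_1/2,t_2]$. Constants $c,C$ may depend on these parameters and on the law of $u$. We write $\langle\varphi,\psi\rangle=\int\varphi\psi\,dy$, and primes denote spatial derivatives. The symbol $O(z)$ denotes a quantity bounded by $Cz$, and $O_1(z)$ a random variable whose $L^1$-norm is bounded by $Cz$.

### 2.1. The dual equation

Consider
$$
\partial_sU_s=\tfrac12U_s''-\tfrac12U_s^2. \tag{2.1}
$$
For a bounded initial function $\varphi\ge0$, the solution satisfies $e^{-U_s(y)}=\mathbb E_{\delta_y}e^{-\langle X_s,\varphi\rangle}$, where $X$ is super-Brownian motion with unit branching rate [12, Section II.5]. By comparison, $U_s\le2/s$, and $U$ is monotone and subadditive in $\varphi$. It is nondecreasing in space if $\varphi$ is.

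Fix a smooth, bounded, nondecreasing function $g$ with bounded derivatives, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Let $U[a,\varphi]$ be the increasing limit, as $n\to\infty$, of the solutions with initial functions $ng(\cdot-a)+\varphi$. By interior regularity, it solves (2.1) for $s>0$.

Put $v=U[0,0]$ and $v^a_s=v_s(\cdot-a)$. Since $e^{-v_s(y)}=\mathbb P_{\delta_y}(X_s((0,\infty))=0)$, scaling gives
$$
v_s(y)=s^{-1}f(y/\sqrt s)
$$
for a nondecreasing function $f$. Monotonicity and subadditivity give
$$
\max\big(v^a_s,v^{a'}_{s+h}\big)\le U_s[a,v^{a'}_h]\le v^a_s+v^{a'}_{s+h}. \tag{2.2}
$$
The following lemma is proved in Section 7.

**Lemma 2.1.** *Let $\chi(\xi)=e^{\xi^2/2}f'(\xi)$.*

(1) *We have $f''+\xi f'+2f-f^2=0$, and*
$$
2-f(\xi)\le f(-\xi)\le Ce^{-9\xi^2/20},\qquad \xi\ge0. \tag{2.3}
$$

(2) *We have $\chi>0$, $\chi+|\chi'|\le Ce^{|\xi|}$, $\min(f,f')\ge ce^{-\xi^2/2-|\xi|}$, and*
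$$
\tfrac12\chi''-\tfrac12\xi\chi'+(1-f)\chi=0. \tag{2.4}
$$

(3) *The limit $\ell=\lim_{\xi\to\infty}\xi^2\chi(\xi)$ exists in $(0,\infty)$.*

We define
$$
I=\int_{\mathbb R}e^{\xi^2/2}f'(\xi)^2\,d\xi,\qquad c_*=\frac{2\ell}{I},\qquad c_q=c_*\Big(1-\frac1q\Big). \tag{2.5}
$$

### 2.2. Duality with a relative error

**Lemma 2.2.** *There is a random variable $H\ge1$ with all moments finite such that, for $t\in\mathcal I$ and $y\le y'\le y+1$,*
$$
u_t(y)\le He^{-y},\qquad |u_t(y')-u_t(y)|\le He^{-y}(y'-y)^{1/3}.
$$

*Proof.* Let $p_t$ be the heat kernel. The mild equation and (1.2) give $\mathbb Eu_t\le e^{Kt}p_t*u_0$, which has Gaussian decay at $+\infty$. Since $\mathbb Eu^p\le(\mathbb Eu)^{1/2}(\mathbb Eu^{2p-1})^{1/2}$, we get $\|u_t(y)\|_{L^p}\le C_pe^{-20y_+}$ for $t\in\mathcal I$.

The coefficients have linear growth. So (1.3), Burkholder's inequality and the usual heat kernel estimates [14, 16] give
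$$
\|u_t(y)-u_{t'}(y')\|_{L^p}\le C_p\big(|t-t'|^{1/4}+|y-y'|^{1/2}\big),\qquad t,t'\in\mathcal I,\quad |y-y'|\le2.
$$
Combining the two estimates bounds the same norm by $C_pe^{-2y_+}(|t-t'|^{1/4}+|y-y'|^{1/2})^{9/10}$. By Kolmogorov's criterion, $H_n=\sup_{t\in\mathcal I}\|u_t\|_{C^{1/3}[n,n+2]}$ satisfies $\|H_n\|_{L^p}\le C_pe^{-2n_+}$. Take $H=1+\sum_{n\in\mathbb Z}e^{n+1}H_n$. ∎

Let $V\le U$ be solutions of (2.1) whose initial functions have the form
$$
ng(\cdot-a)\quad\text{or}\quad ng(\cdot-a)+v_h^{a'},\qquad n\ge0,\quad a,a'\ge-L,\quad 0<h\le1.
$$
For $S\le1$, $[t-S,t]\subset\mathcal I$ and $0\le s\le S$, put
$$
\Phi_s=e^{-\langle u_{t-s},V_s\rangle}-e^{-\langle u_{t-s},U_s\rangle},\qquad \mu(s)=1\wedge\int e^{-y}(U_s-V_s)(y)\,dy. \tag{2.6}
$$

**Proposition 2.3.** *Let $\kappa=\theta/8$. For each $p\ge1$ there is $m<\infty$ such that*
$$
\big|\mathbb E[\Phi_0\mid\mathcal F_{t-S}]-\Phi_S\big|\le CS^\kappa\Phi_S+C_p\,\mathbb E[H^m\mid\mathcal F_{t-S}]\int_0^Ss^p\mu(s)\,ds. \tag{2.7}
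$$
*For a stopping time $\tau$ with values in $[t-S,t]$ and $F\in\mathcal F_\tau$,*
$$
\mathbb E[\Phi_0;F]\le C\,\mathbb E[\Phi_{t-\tau};F]+C_pS^p. \tag{2.8}
$$
*The constants do not depend on $n,a,a',h,t,S$. Both bounds also hold, with $\mu=1$, if the second exponential in (2.6) is omitted.*

The proof is in Section 5.

As $n\to\infty$, $e^{-n\langle u_t,g(\cdot-a)\rangle}$ decreases to $\mathbf 1\{R_t\le a\}$. Hence (2.7) and dominated convergence give, for $x\ge-L$ and each $p$,
$$
\begin{aligned}
\mathbb P(R_t\le x\mid\mathcal F_{t-S})&=(1+O(S^\kappa))\,e^{-\langle u_{t-S},v^x_S\rangle}+O_1(S^p),\\
\mathbb P(R_t> x\mid\mathcal F_{t-S})&=(1+O(S^\kappa))\big(1-e^{-\langle u_{t-S},v^x_S\rangle}\big)+O_1(S^p).
\end{aligned} \tag{2.9}
$$

### 2.3. Events involving two times

For $\rho\ge0$ and $r>0$, we use two kinds of events. Each has its own pair of dual solutions.

- An *advance* is the event $\mathcal A_x=\{R_t\le x,\ R_{t+h}>x+\rho\}$. Its pair is $V=v$ and $U=U[0,v_h^\rho]$.
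- A *retreat* is the event $\mathcal R_x=\{x+r<R_t\le x+qr,\ R_{t+h}\le x\}$. Its pair is $V=U[qr,v_h]$ and $U=U[r,v_h]$.

In both cases we put $D=U-V\ge0$, define $\mu$ by (2.6), and set
$$
\Phi(x)=e^{-\langle u_{t-S},V_S(\cdot-x)\rangle}-e^{-\langle u_{t-S},U_S(\cdot-x)\rangle}.
$$

**Corollary 2.4.** *Let $|x|\le L$, $h\le S\le1$ and $[t-S,t+h]\subset\mathcal I$. For $\mathcal E_x=\mathcal A_x$ or $\mathcal R_x$, and each $p\ge1$,*
$$
\mathbb P(\mathcal E_x\mid\mathcal F_{t-S})=(1+O(S^\kappa))\Phi(x)+O_1\Big(h^p+\int_0^Ss^p\mu(s)\,ds\Big).
$$

*Proof.* Apply (2.9) on $[t,t+h]$. Up to a factor $1+O(h^\kappa)$ and an error $O_1(h^p)$, the probability $\mathbb P(\mathcal E_x\mid\mathcal F_t)$ equals
$$
\mathbf 1\{R_t\le x\}\big(1-e^{-\langle u_t,v_h^{x+\rho}\rangle}\big)\qquad\text{or}\qquad\mathbf 1\{x+r<R_t\le x+qr\}\,e^{-\langle u_t,v_h^x\rangle},
$$
respectively. Each expression is the limit of $\Phi_0$ for the bounded approximations of the corresponding pair, translated by $x$. Apply (2.7) and let $n\to\infty$. The translation changes $\mu$ by a factor at most $e^L$. ∎

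## 3. Conditional increments of the edge

### 3.1. Estimates for the dual solutions

For $\delta\in(0,\frac14]$, write $\Gamma^\delta_s(y)=s^{-3/2}e^{-(1/2-\delta)y^2/s}$.

**Proposition 3.1.** *There are $\lambda\in(0,\frac12]$, $\varepsilon_0\in(0,1)$ and a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ such that the following holds for each $\delta\in(0,\frac14]$.*

(1) *For an advance and $s\ge C_\delta h$,*
$$
D_s\le C_\delta\sqrt h\,e^{-c\rho^2/h}\,\Gamma_s^\delta.
$$

(2) *For a retreat with $h\le\varepsilon_0r^2$ and $s\ge C_\delta r^2$,*
$$
\Big|D_s-c_q\frac hr\,v_s'\Big|\le\frac hr\Big[\omega(h/r^2)\,v_s'+C_\delta(r^2/s)^\lambda\,\Gamma^\delta_s\Big].
$$

(3) *For a retreat with $h\le\varepsilon_0r^2$ and $r\le1$, we have $\mu(s)\le C(h/r)s^{-2}$ whenever $r\sqrt h\le s\le1$.*

The proof is in Section 6.

### 3.2. Advances

Let $\bar R=(R\vee(-L))\wedge L$. Both $R$ and $\bar R$ are lower semicontinuous, because $u$ is continuous.

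**Lemma 3.2.** *For each $\alpha\in(0,\frac12)$ there is a random variable $M\ge1$ with all moments finite such that*
$$
\bar R_t-\bar R_s\le M(t-s)^\alpha,\qquad t_1\le s\le t\le t_2. \tag{3.1}
$$
*Consequently, $\bar R$ is càdlàg on $[t_1,t_2]$ and has no upward jumps.*

*Proof.* Let $h$ be small, $t\in[t_1,t_2]$ and $x\in[-L,L+1]$. Let $\tau$ be the first time in $[t-2h,t]$ at which the continuous process $\int_x^\infty u_s(y)\,dy$ vanishes, with $\tau=t$ if there is none.

Use (2.8) with $F=\{R_\tau\le x\}$, $V=0$, and $U$ started from $ng(\cdot-x-h^\alpha)$. On $F$, Lemma 2.2 and (2.3) give
$$
\Phi_{t-\tau}\le H\sup_{0<s\le2h}\int_{-\infty}^xe^{-y}v_s(y-x-h^\alpha)\,dy\le C_pHh^p.
$$
Letting $n\to\infty$, we obtain for every $p$
$$
\mathbb P\big(R_s\le x\text{ for some }s\in[t-2h,t],\ R_t>x+h^\alpha\big)\le C_ph^p.
$$

Take $h=2^{-k}$ and sum over $t\in h\mathbb Z$ and $x\in h^\alpha\mathbb Z$ in the above ranges. We find a random integer $k_0$, with all moments of $2^{k_0}$ finite, such that
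$$
\bar R_t\le\bar R_s+2\cdot2^{-k\alpha}
$$
whenever $k\ge k_0$, $s,t\in[t_1,t_2]$, $t\in2^{-k}\mathbb Z$ and $0\le t-s\le2^{1-k}$.

Suppose that $2^{-k}\le t-s<2^{1-k}$ with $k\ge k_0$. Apply the last inequality successively along the times $s$ and $2^{-j}\lfloor2^jt\rfloor$, $j\ge k$. Lower semicontinuity at $t$ gives $\bar R_t-\bar R_s\le C(t-s)^\alpha$. Larger time differences are covered by $|\bar R|\le L$. This proves (3.1) with $M=C2^{k_0}$.

Right continuity follows from (3.1) and lower semicontinuity. The bound (3.1) also shows that left limits exist and that $\bar R_t\le\bar R_{t-}$. ∎

**Lemma 3.3.** *For $[t,t+h]\subset[t_1,t_2]$, we have $\mathbb E(\bar R_{t+h}-\bar R_t)_+^2\le Ch$.*

*Proof.* We may assume that $h$ is small. Use Corollary 2.4 with $S=1\wedge(t_1/2)$ and $p=1$. By Proposition 3.1(1),
$$
\Phi(x)\le CH\sqrt h\,e^{-c\rho^2/h},\qquad \mu(s)\le Cs^{-1}\sqrt h\,e^{-c\rho^2/h}\quad\text{for } Ch\le s\le 1.
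$$
Hence $\mathbb P(\mathcal A_x)\le C(\sqrt h\,e^{-c\rho^2/h}+h)$. The expectation in question is at most $2\int_{-L}^L\int_0^{2L}\mathbb P(\mathcal A_x)\,d\rho\,dx\le Ch$. ∎

### 3.3. Retreats

Define
$$
J_t=\int_{-L}^L\mathbf 1_{\mathcal R_x}\,dx,\qquad Y_t=rJ_t-c_qh\,\mathbf 1\{-L<R_t\le L\},
$$
and put $\Delta=r^{19/10}$ and $\beta=\min(\kappa,\lambda/20)$.

**Proposition 3.4.** *There is $r_0>0$ such that, for $r\le r_0$, $h\le\varepsilon_0r^2$, $[t,t+h]\subset[t_1,t_2]$ and $S\in[\Delta,2\Delta]$,*
$$
\mathbb E\big|\mathbb E[Y_t\mid\mathcal F_{t-S}]\big|\le Ch\big(\omega(h/r^2)+r^\beta\big).
$$

*Proof.* Write $\eta=\omega(h/r^2)+r^\beta$ and $e_S(y)=S^3e^{-y^2/(8S)}$.

*Step 1.* We turn Proposition 3.1 into relative bounds. Consider $\xi^2\le40\log(1/S)$ and its complement separately. Lemma 2.1(2) gives
$$
e^{-(1/2-\delta)\xi^2}\le C_\delta S^{-80\delta}\min(f,f')(\xi)+S^5e^{-\xi^2/8}. \tag{3.2}
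$$
Take $\delta=\lambda/4000$. Then $S^{-80\delta}\le r^{-\lambda/20}$, while $(r^2/S)^\lambda$ and $\sqrt{h/S}$ are both at most $r^{\lambda/10}$. Proposition 3.1(2) and (3.2) yield
$$
\Big|D_S-c_q\frac hr\,v_S'\Big|\le C\frac hr(\eta\,v_S'+e_S). \tag{3.3}
$$

Next, $v_{S+h}\le V_S\le U_S\le U_S[0,v_h]$. We have $v_{S+h}\ge(1-Ch/S)v_S$. On the left half-line this holds because $f$ increases. On the right half-line it holds because $f\ge f(0)>0$ and $\xi f'$ is bounded. We estimate $U_S[0,v_h]-v_S$ by Proposition 3.1(1) with $\rho=0$ and by (3.2). The result is
$$
|V_S-v_S|+|U_S-v_S|\le C(r^\beta v_S+e_S). \tag{3.4}
$$

*Step 2.* We integrate over the position of the edge. Let $A(x)=\langle u_{t-S},v_S^x\rangle$. For $|x|\le L$,
$$
0\le-A'(x)=\langle u_{t-S},v_S'(\cdot-x)\rangle\le CH/S,\qquad\langle u_{t-S},e_S(\cdot-x)\rangle\le CHS^3.
$$
By the mean value theorem and (3.4), $\Phi(x)=\langle u_{t-S},D_S(\cdot-x)\rangle e^{-B}$ for some $B\ge0$ with $|B-A|\le C(r^\beta A+HS^3)$. For small $r$ it follows that
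$$
|e^{-B}-e^{-A}|\le C(r^\beta e^{-A/2}+HS^3).
$$
Together with (3.3), this gives
$$
\Big|\Phi(x)-c_q\frac hr\frac{d}{dx}e^{-A(x)}\Big|\le C\frac hr\Big(\eta\,|A'(x)|e^{-A(x)/2}+H^2S^2\Big).
$$
Since $A$ is monotone and nonnegative, $\int|A'|e^{-A/2}dx\le2$. Therefore
$$
\int_{-L}^L\Phi(x)\,dx=c_q\frac hr\big(e^{-A(L)}-e^{-A(-L)}\big)+O_1\Big(\frac hr\eta\Big). \tag{3.5}
$$

*Step 3.* Integrate Corollary 2.4, with $p=2$, over $x\in[-L,L]$. By Proposition 3.1(3), the additive error has $L^1$-norm at most
$$
C\big(h^2+(r\sqrt h)^3+Sh/r\big)\le Ch.
$$
Also $S^\kappa\le r^\beta$ for small $r$. So $\mathbb E[J_t\mid\mathcal F_{t-S}]$ is given by the right-hand side of (3.5) as well. Finally, (2.9) gives
$$
e^{-A(L)}-e^{-A(-L)}=\mathbb P(-L<R_t\le L\mid\mathcal F_{t-S})+O_1(S^\kappa).
$$
Multiplying by $r$ proves the proposition. ∎

## 4. Almost sure frequency of the jumps

Let $h=(t_2-t_1)/n$ and $\tau_j=t_1+jh$. We first remove the conditioning in Proposition 3.4.

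**Lemma 4.1.** *For $r\le r_0$ and $h\le\varepsilon_0r^2$,*
$$
\mathbb E\Big|\sum_{j<n}Y_{\tau_j}\Big|\le C\big(\omega(h/r^2)+r^\beta\big).
$$

*Proof.* Let $Z_k$ be the sum of the $Y_{\tau_j}$ with $k\Delta\le\tau_j-t_1<(k+1)\Delta$, and let $\mathcal G_k=\mathcal F_{t_1+(k-1)\Delta}$. Proposition 3.4 and the nonnegativity of $J$ give
$$
\sum_k\mathbb E\big|\mathbb E[Z_k\mid\mathcal G_k]\big|\le C\big(\omega(h/r^2)+r^\beta\big),\qquad\sum_k\mathbb E|Z_k|\le C. \tag{4.1}
$$
Since $h\le\Delta$, the variable $Z_k$ is $\mathcal G_{k+3}$-measurable. The variables $Z_k-\mathbb E[Z_k\mid\mathcal G_k]$ are therefore orthogonal when their indices differ by at least three. Their sum has second moment at most $5\sum_k\mathbb EZ_k^2$.

Take $M$ from Lemma 3.2, with $\alpha=2/5$ and with $L+1$ in place of $L$. Between two retreats at the same level $x$, the edge must rise from at most $x$ to above $x+r$. This takes time at least $(r/M)^{5/2}$. Hence
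$$
|Z_k|\le2Lr\big(1+\Delta(M/r)^{5/2}\big)+C\Delta\le CM^{5/2}r^{2/5}.
$$
Split according to whether $M^{5/2}\le r^{-1/5}$. Since $M$ has all moments,
$$
\mathbb EZ_k^2\le Cr^{1/5}\,\mathbb E|Z_k|+Cr^3.
$$
There are at most $Cr^{-2}$ blocks, so $\sum_k\mathbb EZ_k^2\le Cr^{1/5}$. The lemma now follows from (4.1) and $\beta\le1/10$. ∎

*Proof of Theorem 1.* Let $\Omega_L=\{|R_t|<L\text{ for all }t\in[t_1,t_2]\}$. By (1.3) and lower semicontinuity, these events cover $\{t_2<\zeta\}$ up to a null set. Lemma 3.2 then gives the path regularity stated in (i).

Put $d_j=R_{\tau_j}-R_{\tau_{j+1}}$ and $\phi_r(d)=(\min(d,qr)-r)_+$. On $\Omega_L$ we have $J_{\tau_j}=\phi_r(d_j)$. So Lemma 4.1 implies
$$
\mathbb E\Big[\Big|r\sum_{j<n}\phi_r(d_j)-c_q(t_2-t_1)\Big|;\Omega_L\Big]\le C\big(\omega(h/r^2)+r^\beta\big). \tag{4.2}
$$

*Step 1.* Let $N(r)$ be the number of jumps counted in (i). The function $\phi_r$ is continuous and vanishes near zero, and $R$ is càdlàg on $\Omega_L$. Hence, as $n\to\infty$,
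$$
\sum_{j<n}\phi_r(d_j)\longrightarrow\sum_{t_1<t\le t_2}\phi_r(R_{t-}-R_t)=\int_r^{qr}N(z)\,dz.
$$
By Fatou's lemma and (4.2),
$$
\mathbb E\Big[\Big|r\int_r^{qr}N(z)\,dz-c_q(t_2-t_1)\Big|;\Omega_L\Big]\le Cr^\beta.
$$
This is summable along $r=q^{-k}$, so the convergence along that sequence is almost sure on $\Omega_L$. Since $N$ is nonincreasing,
$$
q^{-3}c_*(t_2-t_1)\le\liminf_{r\searrow0}r^2N(r)\le\limsup_{r\searrow0}r^2N(r)\le q^3c_*(t_2-t_1).
$$
Let $q\searrow1$ and $L\to\infty$ along sequences. This proves (i) for all rational $t_1,t_2$ at once. Monotonicity in the interval gives the general case.

*Step 2.* Take $q=2$, so that $d_+^2=4\int_0^\infty\phi_r(d)\,dr$ and $c_q=c_*/2$. Fix $\nu\ge\varepsilon_0^{-1/2}$. On $\Omega_L$ we split $4\int_0^\infty\sum_j\phi_r(d_j)\,dr$ into three ranges.

The range $r\le\nu\sqrt h$ contributes at most $C\nu^2$, because $\phi_r\le r$.

The range $r\ge r_0$ contributes at most $CM^{5/2}$. This follows from the crossing bound in the proof of Lemma 4.1 and the fact that $\phi_r(d_j)=0$ for $r\ge2L$.

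By (4.2), the remaining range contributes
$$
2c_*(t_2-t_1)\log\frac{r_0}{\nu\sqrt h}+O_1\big(\omega(\nu^{-2})\log n+1\big).
$$

By Lemma 3.3, the squared upward increments on $\Omega_L$ have total expectation at most $C$. Divide by $\log n$, let $n\to\infty$, and then let $\nu\to\infty$. This proves (ii).

*Step 3.* The sum of the squared jumps is $2\int_0^\infty zN(z)\,dz$, which is infinite by (i). So the $p$-variation is infinite for $p\le2$. A semimartingale has square-summable jumps on compact intervals, which gives the last assertion of (iii).

For $p>2$, choose $\alpha\in(1/p,1/2)$ in Lemma 3.2, and consider any partition of $[t_1,t_2]$ on $\Omega_L$. At most $C(M/r)^{1/\alpha}$ increments exceed $r$. Suppose that $k\ge1$ increments are less than $-r$. Apply (3.1) to the intervals between them and use Hölder's inequality. This gives $kr\le2L+CMk^{1-\alpha}$, and hence $k\le C(M/r)^{1/\alpha}$. Summing over dyadic $r\le2L$ bounds the $p$-variation. ∎

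## 5. Proof of Proposition 2.3

Write $u=u_{t-s}$, $A=\langle u,V_s\rangle$ and $B=\langle u,U_s\rangle$. By (2.2) and (2.3),
$$
U_s(y)\le Cs^{-1}\min(1,e^y),\qquad 0<s\le1, \tag{5.1}
$$
uniformly over the allowed initial functions.

*Step 1.* We show that $u$ is small where $U_s$ is large, unless $B$ is large. By Lemma 2.2, $u\ge u(y)/2$ on the interval that starts at $y$ and has length $(u(y)e^y/(2H))^3\le1/8$. Since $U_s$ is nondecreasing,
$$
B\ge\frac{U_s(y)\,u(y)^4e^{3y}}{16H^3}.
$$
With (5.1), this gives $(uU_s)^4\le CH^3s^{-3}B$. Writing $u^\theta U_s=(uU_s)^\theta U_s^{1-\theta}$, we get
$$
\sup_y\,(u^\theta+u)U_s\le CHs^{2\kappa-1}(1+B). \tag{5.2}
$$
The same bound holds with $(V_s,A)$ in place of $(U_s,B)$.

*Step 2.* We bound the drift. Put
$$
\Xi(\varphi)=\tfrac12\langle\sigma(u)^2-u,\varphi^2\rangle-\langle b(u),\varphi\rangle.
$$
The weak form of (1.1) can be tested against $U_s$ and $V_s$. A spatial cutoff justifies this, because these functions have Gaussian decay at $-\infty$ and $u$ satisfies Lemma 2.2. By Itô's formula and (2.1), the drift of $\Phi$ in the time variable $t-s$ is
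$$
\mathfrak d_s=e^{-A}\Xi(V_s)-e^{-B}\Xi(U_s)=\Phi_s\,\Xi(V_s)-e^{-B}\big(\Xi(U_s)-\Xi(V_s)\big).
$$
From (1.2) and (5.2),
$$
|\Xi(V_s)|\le CHs^{2\kappa-1}(1+A)^2,\qquad|\Xi(U_s)-\Xi(V_s)|\le CHs^{2\kappa-1}(1+B)(B-A).
$$
Use the inequality $z(1+z)e^{-z}\le C(1-e^{-z})$ with $z=B-A\ge0$. We obtain
$$
|\mathfrak d_s|\le Cs^{2\kappa-1}\,\Theta\,\Phi_s,\qquad\Theta=H(1+A)^2.
$$

For any $k\ge1$ we have $\Theta\le s^{-\kappa}+s^{k\kappa}\Theta^{k+1}$. Also $\Phi_s\le e^{-A}H\mu(s)$, and $(1+A)^{2k+2}e^{-A}$ is bounded. Taking $k$ large and $m=k+2$, we conclude that
$$
|\mathfrak d_s|\le Cs^{\kappa-1}\Phi_s+C_pH^ms^p\mu(s). \tag{5.3}
$$
If the second exponential is omitted, then $\mathfrak d_s=\Phi_s\Xi(V_s)$, and (5.3) holds with $\mu=1$.

*Step 3.* The process $\Phi$ is bounded and its drift is integrable, so its local martingale part is a martingale. Let $Q(s)=\mathbb E[\Phi_s\mid\mathcal F_{t-S}]$. By (5.3),
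$$
|Q(s)-\Phi_S|\le C\int_s^Sz^{\kappa-1}Q(z)\,dz+C_p\,\mathbb E[H^m\mid\mathcal F_{t-S}]\int_0^Sz^p\mu(z)\,dz.
$$
Since $z^{\kappa-1}$ is integrable at zero, Gronwall's inequality gives (2.7). Optional stopping and the same argument, applied to $s\mapsto\mathbb E[\Phi_{s\wedge(t-\tau)};F]$, give (2.8). ∎

## 6. Proof of Proposition 3.1

The linearization of (2.1) at $v$ is
$$
\partial_sw_s=\tfrac12w_s''-v_sw_s, \tag{6.1}
$$
and $v_s'$ is a positive solution. Define
$$
\|w\|_{(s)}^2=s^{5/2}\int w(y)^2e^{y^2/(2s)}\,dy,\qquad\Lambda_s(w)=\frac sI\int w(y)\,\chi(y/\sqrt s)\,dy.
$$

**Lemma 6.1.** *There is $\lambda\in(0,\frac12]$ with the following property. Let $w$ be a bounded solution of (6.1) for $s\ge s_0>0$, with $\|w_{s_0}\|_{(s_0)}<\infty$. Then $\Lambda=\Lambda_s(w_s)$ does not depend on $s$, and $|\Lambda|\le C\|w_{s_0}\|_{(s_0)}$. For $\delta\in(0,\frac14]$ and $s\ge C_\delta s_0$,*
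$$
|w_s-\Lambda v_s'|\le C_\delta\,\|w_{s_0}\|_{(s_0)}\,(s_0/s)^\lambda\,\Gamma^\delta_s.
$$

*Proof.* Write $w_s(y)=s^{-3/2}e^{-\xi^2/2}G_\tau(\xi)$, where $\xi=y/\sqrt s$ and $\tau=\log s$. Then (6.1) becomes $\partial_\tau G=\mathcal LG$, with
$$
\mathcal LG=\tfrac12G''-\tfrac12\xi G'+(1-f)G.
$$
The quantity $\|w_s\|_{(s)}$ is the norm of $G_\tau$ in $L^2(e^{-\xi^2/2}d\xi)$.

On this space, $\mathcal L$ is the Ornstein–Uhlenbeck generator plus a bounded potential. It is self-adjoint, it has compact resolvent, and its semigroup improves positivity. By Lemma 2.1(2), $\chi$ is a positive eigenfunction with eigenvalue zero. So zero is the simple top eigenvalue, and the rest of the spectrum lies below some $-\lambda<0$. The projection of $G_\tau$ onto $\chi$ is $\Lambda\chi$. It is constant in $\tau$ and corresponds to $\Lambda v_s'$. The remainder has norm at most $(s_0/s)^\lambda\|w_{s_0}\|_{(s_0)}$.

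Finally, the Feynman–Kac formula, Mehler's formula and the Cauchy–Schwarz inequality give, for $T\ge1$,
$$
|e^{T\mathcal L}G(\xi)|\le C_T\exp(e^{-T}\xi^2/2)\,\|G\|.
$$
Apply this to the remainder over a last time interval of length $T$, chosen so that $e^{-T}\le2\delta$. ∎

*Proof of Proposition 3.1.*

*Step 1.* For an advance, scaling reduces the claim to $h=1$. By (2.2) and $U_2\le1$,
$$
D_2\le\min\big(v_3(\cdot-\rho),\,1-v_2\big).
$$
For $y\le\rho/2$ we have $|y|\le\rho-y$, and (2.3) gives $D_2^2e^{y^2/4}\le Ce^{-(\rho-y)^2/20}$. For $y\ge\rho/2$ it gives $D_2^2e^{y^2/4}\le Ce^{-y^2/5}$. Hence $\|D_2\|_{(2)}\le Ce^{-c\rho^2}$.

The function $D$ is a subsolution of (6.1). Part (1) now follows from Lemma 6.1, because $v_s'\le C_\delta\Gamma_s^\delta$.

*Step 2.* For a retreat, scale so that $r=1$. Write $h=\varepsilon^2$, with $\varepsilon$ small. We have
$$
\partial_sD=\tfrac12D''-\tfrac12(U+V)D,\qquad v_{s+h}\le V_s\le U_s\le U_s[0,v_h].
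$$
Part (1) with $\rho=0$, together with $|\partial_sv_s|\le Cs^{-2}$, shows that
$$
\big|\tfrac12(U_s+V_s)-v_s\big|\le C\varepsilon s^{-3/2},\qquad s\ge\varepsilon.
$$
Let $w$ solve (6.1) with $w_\varepsilon=D_\varepsilon$. The Feynman–Kac formula gives
$$
D_s=(1+O(\sqrt\varepsilon))\,w_s,\qquad s\ge\varepsilon. \tag{6.2}
$$

*Step 3.* We identify $D_\varepsilon$ and compute $\Lambda$. By (2.2),
$$
v_s^1-v_s^q-v_{s+h}\le D_s\le\min\Big(v_s^1,\ \frac2s-v_s^q,\ \frac2s-v_{s+h}\Big).
$$
At $s=\varepsilon$ we have $2/s-2/(s+h)=2/(1+\varepsilon)$. So (2.3) yields
$$
D_\varepsilon(y)\le C\varepsilon^{-1}\exp\Big(-\frac{\operatorname{dist}(y,[1,q])^2}{3\varepsilon}\Big),\qquad \sup_{y\ge1/2}D_\varepsilon(y)\le C, \tag{6.3}
$$
and $D_\varepsilon\to2\cdot\mathbf 1_{[1,q]}$ almost everywhere as $\varepsilon\to0$. In particular, $\|D_\varepsilon\|_{(\varepsilon)}<\infty$.

By Lemma 2.1(3), $\varepsilon\chi(y/\sqrt\varepsilon)=h(\ell+o(1))y^{-2}$ uniformly for $y\ge\frac12$. By (6.3) and $\chi(\xi)\le Ce^{|\xi|}$, the range $y<\frac12$ contributes $o(h)$ to $\Lambda$. Dominated convergence now gives
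$$
\Lambda=\frac{2\ell h}{I}\int_1^q\frac{dy}{y^2}+o(h)=c_qh+o(h). \tag{6.4}
$$

*Step 4.* We show that $\|w_2\|_{(2)}\le Ch$. Let $k_s=p_s*\mathbf 1_{[1/2,3]}$. We have $k_a\le Ck_{a'}$ whenever $0<a\le a'$ and $1\le a'\le3$.

At distance $d$ from $[\frac12,3]$ we have $k_{2\varepsilon}\ge ce^{-(d+\sqrt\varepsilon)^2/(4\varepsilon)}$. Outside that interval, the distance to $[1,q]$ is at least $d+\frac12$. So (6.3) implies $D_\varepsilon\le Ck_{2\varepsilon}$.

For $\varepsilon\le s\le2$, we claim that
$$
s^{-2}\Big(\frac2s-v_s\Big)k_{s+\varepsilon}\le C_1k_{s+1}.
$$
For $y\ge\frac14$, this holds because $s^{-2}(2/s-v_s(y))\le Cs^{-3}e^{-c/s}\le C$. For $y\le\frac14$ and $z\in[\frac12,3]$, we have $p_{s+\varepsilon}(y-z)\le Cs^{-1/2}e^{-c/s}p_{s+1}(y-z)$, which again gives the claim.

It follows that $h(s^{-2}k_{s+\varepsilon}+C_1sk_{s+1})$ is a supersolution of (6.1) on $[\varepsilon,2]$. At $s=\varepsilon$ it is at least $k_{2\varepsilon}$. By comparison,
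$$
w_s\le Chs^{-2}k_3,\qquad\varepsilon\le s\le2. \tag{6.5}
$$
Since $\|k_3\|_{(2)}<\infty$, we obtain $\|w_2\|_{(2)}\le Ch$.

*Step 5.* Apply Lemma 6.1 from time $2$, and use (6.2) and (6.4). This proves (2) for $r=1$. The general case follows from the scaling $D_s(y)\mapsto r^{-2}D_{s/r^2}(y/r)$.

For (3), we return to general $r\le1$. When $r\sqrt h\le s\le2r^2$, (6.2) and (6.5) give $D_s(y)\le Chs^{-2}k_3(y/r)$, which suffices. When $2r^2\le s\le C_{1/4}r^2$, we dominate $D_s$ by the heat flow started from $D_{2r^2}$. For larger $s$, we use (2) with $\delta=\frac14$. ∎

## 7. Some properties of the self-similar profile

*Proof of Lemma 2.1.* (1) Substituting $v_s(y)=s^{-1}f(y/\sqrt s)$ in (2.1) gives the differential equation.

The function $6/y^2$ is a stationary solution of (2.1) on $y<0$, so comparison gives $v_s(-1)\le6$. On $y<-1$, the bounded approximations of $v$ are subsolutions of the heat equation with zero initial value. The reflection principle therefore gives
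$$
f(-\xi)\le6e^{-(\xi-1)^2/2},\qquad\xi\ge1. \tag{7.1}
$$
The measure $X_1$ almost surely gives no mass to the origin, and $\mathbb P_{\delta_\xi}(X_1=0)=e^{-2}$. Subadditivity, applied to $ng(y)+ng(-y)$, thus gives $2\le f(\xi)+f(-\xi)$. This proves (2.3).

(2) We have $0<f<2$. Otherwise $f'$ would vanish at a point where $f\in\{0,2\}$, and $f$ would be constant by uniqueness for its differential equation. That equation can be written as
$$
\chi'=-e^{\xi^2/2}f(2-f). \tag{7.2}
$$
So $\chi$ is nonnegative and strictly decreasing, and hence positive. By (7.1) and $2-f(\xi)\le f(-\xi)$, we have $|\chi'|\le Ce^{|\xi|}$. The same bound follows for $\chi$. Differentiating (7.2) gives (2.4).

By monotonicity and part (3) below, $\chi\ge ce^{-|\xi|}$, which is the lower bound on $f'$. The lower bound on $f$ follows from $f(\xi)\ge\chi(0)\int_{\xi-1}^{\xi}e^{-z^2/2}dz$ for $\xi\le0$, and from $f(\xi)\ge f(0)$ for $\xi\ge0$.

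(3) Since $2-f(\xi)=\int_\xi^\infty f'$, (7.2) reads
$$
-\chi'(\xi)=f(\xi)\,e^{\xi^2/2}\int_\xi^\infty\chi(z)e^{-z^2/2}\,dz.
$$
As $\chi$ decreases and $f\le2$, this gives $-\chi'\le2\chi/\xi$ for $\xi>0$. Thus $\xi^2\chi(\xi)$ is nondecreasing. Inserting $\chi(z)\ge\chi(\xi)\xi^2/z^2$ in the same identity, we get, as $\xi\to\infty$,
$$
-\frac{\chi'(\xi)}{\chi(\xi)}\ge f(\xi)\,\xi^2e^{\xi^2/2}\int_\xi^\infty z^{-2}e^{-z^2/2}\,dz=\frac2\xi+O(\xi^{-3}).
$$
Hence $0\le(\log(\xi^2\chi))'\le C\xi^{-3}$ for large $\xi$, and $\xi^2\chi(\xi)$ has a finite positive limit. ∎
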